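\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\lri}{\mathfrak{o}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\smat}[4]{\left[\begin{smallmatrix}#1&#2\\ #3&#4\end{smallmatrix}\right]}

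\title[Automorphic functions on curves over finite local rings]{On the finiteness of cuspidal and finitary automorphic functions on curves over finite local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a smooth projective curve over a finite principal ideal local ring of length $\ell$, and let $G$ be a split simple group of adjoint type. For $\ell=1$, the cuspidal functions on the set of $G$-bundles on $C$ are the finitary (Hecke-finite) ones, and they form a finite dimensional space. Braverman, Kazhdan and Polishchuk extended this to $G=\PGL_2$ and $\ell=2$, and the general case was left open.

We show that these statements fail in general. Assume that the genus is positive and the residue characteristic is large. For every $G$ and every $\ell\geq3$, the unramified cuspidal functions form an infinite dimensional space. If $G$ is not of type $A$ or $C$, then so do the unramified finitary functions, already for $\ell=2$.

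In contrast, for $G=\PGL_2$ and odd residue characteristic, we determine the finitary functions for every $\ell$ and prove that those of a given level form a finite dimensional space.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The theory of automorphic forms for a split semisimple group over a function field rests on two finiteness statements. By Harder~\cite{Har}, the cusp forms of a given level are supported in a fixed compact set, so they form a finite dimensional space. Conversely, a compactly supported function whose Hecke translates span a finite dimensional space is cuspidal; see \cite[\S8]{Laf}.

It is natural to ask for the same statements when the finite field of constants is replaced by a finite local ring. The motivation comes from the analytic Langlands correspondence for curves over local fields~\cite{EFK}. Braverman and Kazhdan~\cite{BK} proposed to construct Hecke eigenfunctions in that setting from finite dimensional spaces of cuspidal functions over the finite quotients of the ring of integers. Braverman, Kazhdan and Polishchuk~\cite{BKP} then set up the theory of automorphic functions on such non-reduced curves.

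Let $\lri$ be a complete discrete valuation ring with uniformizer $\pi$ and finite residue field $\kk$ of odd characteristic $p$. Let $C$ be a smooth projective curve over $R=\lri/\pi^\ell$ with geometrically connected special fibre $\bar C$. Write $F$ for its ring of rational functions, $\A$ for its adeles and $\cO\subset\A$ for the integral adeles. Let $G$ be a split simple group of adjoint type. The group $G(\A)$ acts by right translation on
\[
\cS=\cS(C)=C_c^\infty(G(F)\backslash G(\A)),
\]
and $\cS^{G(\cO)}$ is the space of finitely supported functions on the set of $G$-bundles on $C$. A function $f\in\cS$, generating the representation $V$, is called
\begin{itemize}
\item {\bf cuspidal} if $\int_{U(F)\backslash U(\A)}f(ug)\,du=0$ for all $g\in G(\A)$ and for the unipotent radical $U$ of every proper standard parabolic subgroup;
\item {\bf finitary} if $V$ is admissible, that is, $\dim V^L<\infty$ for every compact open subgroup $L$;
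\item {\bf Hecke-finite} if $\dim V^L<\infty$ for some compact open subgroup $L$ fixing $f$.
\end{itemize}
Let $\cS_\cusp$ and $\cS_\fin$ be the spaces of cuspidal and of finitary functions. The problem is to decide whether $\cS_\cusp^L$ is finite dimensional, whether $\cS_\fin^L$ is finite dimensional, and whether $\cS_\cusp=\cS_\fin$.

All three statements are proved in \cite{BKP} for $G=\PGL_2$ and $\ell=2$. That paper also treats the smaller space of strongly cuspidal functions, whose constant terms vanish already along the last congruence subgroup of $U$. It leaves the general problem open, and we know of no later progress on it. We prove that each of the three statements is false in general. Below, ``$p$ is large'' means that $p$ exceeds a bound depending only on the root system of $G$.

\begin{thm}\label{thm:cusp}
Suppose that $\bar C$ has positive genus, that $\ell\geq3$, and that $p$ is large. Then
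\[
\dim\cS_\cusp^{G(\cO)}=\infty.
\]
For $G=\PGL_2$ this holds for every odd $p$.
\end{thm}

One might hope that the definition of cuspidality is at fault and that the finitary functions behave better. This is not so.

\begin{thm}\label{thm:fin}
Suppose that $\bar C$ has positive genus, that $\ell\geq2$, and that $p$ is large. Let $G$ be of type $B_n$ $(n\geq3)$, $D_n$ $(n\geq4)$, $E_6$, $E_7$, $E_8$, $F_4$ or $G_2$. Then
\[
\dim\,(\cS_\fin\cap\cS_\cusp)^{G(\cO)}=\infty.
\]
\end{thm}

For $\PGL_2$ there is a correct analogue of Harder's theorem in every length. Put $U^i=\{\smat{1}{\pi^iy}{0}{1}\}$. For $j\leq\ell$ let $C_j$ be the reduction of $C$ modulo $\pi^j$, and view $\cS(C_j)$ as a subspace of $\cS$. Let $\cS_1^\circ$ be the space of cusp forms on $\bar C$. For $j\geq2$, let $\cS_j^\circ$ consist of the functions in $\cS(C_j)$ whose constant term along $U^{j-2}$ vanishes identically.

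\begin{thm}\label{thm:pgl2}
Let $G=\PGL_2$, with $\ell$ and the genus arbitrary. For $f\in\cS$ the following are equivalent.
\begin{enumerate}
\item $f$ is Hecke-finite.
\item $f$ is finitary.
\item $f\in\cS_1^\circ+\dots+\cS_\ell^\circ$.
\end{enumerate}
Moreover, $\cS_\fin^L$ is finite dimensional for every compact open subgroup $L$.
\end{thm}

\begin{corollary}
Let $G=\PGL_2$ and let $\bar C$ have positive genus. Then $\cS_\fin\subseteq\cS_\cusp$, with equality if and only if $\ell\leq2$.
\end{corollary}

Our method comes from the work of Gupta, Hassain and Singla~\cite{GHS} on tensor products for $\GL_2(R)$. They realize regular representations as induced from congruence type subgroups, and they compute multiplicities by deciding which double cosets contribute to Mackey's formula. For an elliptic inducing matrix the contributions are rigid, and they get multiplicity one. For the split non-semisimple type, where the matrix is nilpotent modulo $\pi$, a whole family of triangular double cosets contributes, and the multiplicity grows with the residue field \cite[\S9]{GHS}. We apply this idea to the local ring $F$, whose residue field $\kk(\bar C)$ is infinite. The steps are as follows.
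\begin{itemize}
\item[(A)] Construct a subgroup $J$ and characters $\chi_\lambda$ of $J(\A)$. For $\PGL_2$ and $\ell=3$, the group $J$ is, up to transposition and the centre, the inducing subgroup of \cite[\S9]{GHS}.
\item[(B)] Show by Mackey's formula that the Poincar\'e series of $(J,\chi_\lambda)$ are cuspidal, and that only block triangular double cosets contribute to their Fourier coefficients.
\item[(C)] Exhibit infinitely many such double cosets that carry a $G(\cO)$-invariant function.
\end{itemize}

Several other known ideas enter. The group $J$ is a Moy--Prasad subgroup~\cite{MP} for the $\pi$-adic valuation. The argument in Lemma~\ref{lem:cosets} is adapted from Reeder and Yu~\cite{RY}. Yun~\cite{Yun1} used their characters to construct automorphic forms, imposing them at a point of a curve; here they are imposed along the whole special fibre. The dependence on the type in Theorem~\ref{thm:fin} was suggested by the fixed loci in affine Springer fibres studied in \cite{Yun2}. Fourier expansion along a congruence subgroup is also the main tool of \cite{BKP}. The proof of Theorem~\ref{thm:pgl2} uses the construction of regular representations \cite{Hill,KOS}, in the form given in \cite[\S4]{GHS}.

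Section~\ref{sec:notation} fixes notation. Steps (A) and (B) are carried out in Sections~\ref{sec:construction} and~\ref{sec:cosets}. Section~\ref{sec:negative} contains Step (C) and the proofs of Theorems~\ref{thm:cusp} and~\ref{thm:fin}. Theorem~\ref{thm:pgl2} is proved in Section~\ref{sec:positive}, which depends only on Section~\ref{sec:notation}. Section~\ref{sec:questions} lists the cases that remain.

\section{Notation}\label{sec:notation}

The ring $F$ is the local ring of $C$ at its generic point. For a closed point $v$, the completed local ring is $\cO_v\cong R_v[[t_v]]$, where $R_v$ is an unramified extension of $R$. We put $F_v=\cO_v[t_v^{-1}]$ and $\cO=\prod_v\cO_v$, and $\A$ is the restricted product of the $F_v$. The letter $\Lambda$ stands for any of the rings $R,F,\cO_v,F_v,\cO,\A$. A bar denotes reduction modulo $\pi$. Thus $\bar F=\kk(\bar C)$, the ring $\bar\A$ is its usual ring of adeles, and $\pi^i\Lambda/\pi^{i+1}\Lambda\cong\bar\Lambda$ for $i<\ell$. We write $|\cdot|$ for the norm of an idele of $\bar F$.

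Fix a non-trivial character $\psi$ of $\bar\A/\bar F$. If the genus is positive, then $\bar\A/(\bar F+\bar\cO)=H^1(\bar C,\cO_{\bar C})\neq0$, and we take $\psi$ to be trivial on $\bar\cO$.

Let $T\subset B\subset G$ be a split maximal torus and a Borel subgroup, let $\g$ be the Lie algebra of $G$, and let $x_\alpha$ be the root homomorphisms. For a subgroup $X$ we put $[X]=X(F)\backslash X(\A)$. The reduction map $G(\Lambda)\to G(\bar\Lambda)$ is surjective, and its kernel is a successive extension of copies of $\g(\bar\Lambda)$. Hence $[G]\to G(\bar F)\backslash G(\bar\A)$ is proper.

We call $X$ {\bf unipotent} if $X(\A)$ is a closed nilpotent subgroup of $G(\A)$ in which $X(F)=X(\A)\cap G(F)$ is cocompact. In all our examples this holds because $X(\Lambda)$ has unipotent reduction and is a successive extension of copies of $\bar\Lambda$. For such $X$, a character $\chi$ of $X(\A)$ trivial on $X(F)$, and $f\in\cS$, put
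\[
f_{X,\chi}(g)=\int_{[X]}f(xg)\chi(x)^{-1}\,dx,\qquad f_X=f_{X,1},
\]
where $[X]$ has volume one.

Let $\ind_X^G\chi$ be the space of smooth functions $\phi$ on $G(\A)$ that are compactly supported modulo $X(\A)$ and satisfy $\phi(xg)=\chi(x)\phi(g)$. The Poincar\'e series
\[
\mathcal P\phi(g)=\sum_{\gamma\in X(F)\backslash G(F)}\phi(\gamma g)
\]
is locally finite and defines a $G(\A)$-equivariant map $\mathcal P\colon\ind_X^G\chi\to\cS$.

\section{Construction of the inducing data}\label{sec:construction}

In this section we carry out Step (A). Let $\mu$ be a fundamental coweight, let $\tilde\alpha$ be the highest root, and put
\[
d(\alpha)=\langle\alpha,\mu\rangle,\qquad e=d(\tilde\alpha).
\]
Then $\mu$ defines a grading $\g=\bigoplus_{|i|\leq e}\g_i$. {\bf We assume that $\ell\geq3$ if $e=1$, and that $\ell\geq2$ if $e\geq2$.} We use the following objects.
\begin{itemize}
\item $P\subset G$ is the parabolic subgroup with Lie algebra $\bigoplus_{i\geq0}\g_i$, and $M$ is its Levi subgroup containing $T$.
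\item $H\subset G_\kk$ is the connected reductive subgroup containing $T$ with Lie algebra $\h=\g_{-e}\oplus\g_0\oplus\g_e$.
\item $Q\subset H$ is the proper parabolic subgroup with Lie algebra $\g_{-e}\oplus\g_0$.
\item $\s=\bigoplus_{i\equiv1\ (\mathrm{mod}\ e)}\g_i$, which is a representation of $H$.
\end{itemize}
For $e=1$ we have $H=G_\kk$ and $\s=\g$.

Put $\Lambda'=\Lambda[\varpi]/(\varpi^e-\pi,\varpi^2)$. This ring is $\Lambda/\pi^2$ for $e=1$ and $\bar\Lambda[\varpi]/\varpi^2$ for $e\geq2$. Define a subgroup of $G(\Lambda')$ by
\[
\cH(\Lambda)=\begin{cases}G(\Lambda/\pi^2),&e=1;\\ \s(\bar\Lambda)\rtimes H(\bar\Lambda),&e\geq2.\end{cases}
\]
In both cases $\cH(\Lambda)$ is an extension of $H(\bar\Lambda)$ by $\s(\bar\Lambda)$.

Let $I(\Lambda)\subset G(\Lambda)$ be the preimage of $P(\bar\Lambda)$. Since the big cell is open, each $b\in I(\Lambda)$ has a unique factorization
\[
b=\prod_{d(\alpha)<0}x_\alpha(\pi y_\alpha)\cdot m\cdot\prod_{d(\alpha)>0}x_\alpha(y_\alpha),\qquad m\in M(\Lambda),
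\]
for a fixed ordering of the roots. In the first product $y_\alpha$ is determined modulo $\pi^{\ell-1}$. By the assumption on $\ell$, this determines its image in $\Lambda'$. So we may define
\[
\iota(b)=\prod_{d(\alpha)<0}x_\alpha(\varpi^{e+d(\alpha)}y_\alpha)\cdot m\cdot\prod_{d(\alpha)>0}x_\alpha(\varpi^{d(\alpha)}y_\alpha)\in G(\Lambda').
\]

\begin{lemma}
The map $\iota$ is a homomorphism from $I(\Lambda)$ onto the preimage of $Q(\bar\Lambda)$ in $\cH(\Lambda)$.
\end{lemma}
\begin{proof}
The image can be read off from the formula. It is enough to check multiplicativity for $\Lambda=F_v$, since every $\Lambda'$ embeds in a product of rings $F_v'$. Write $F_v=\tilde\Lambda/\pi^\ell$, where $\tilde\Lambda$ is the $\pi$-adic completion of a Laurent series ring over an unramified extension of $\lri$. The same factorization holds in $I(\tilde\Lambda)$, which surjects onto $I(F_v)$. On $I(\tilde\Lambda)$ the formula, read in $G(\tilde\Lambda[\pi^{1/e}])$, is conjugation by $\mu(\pi^{1/e})$. Hence it is multiplicative.
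\end{proof}

Let $\bar\iota\colon I(\Lambda)\to Q(\bar\Lambda)$ be the induced surjection, and let $J(\Lambda)$ be its kernel. Then $J$ is unipotent, and $\iota$ maps $J(\Lambda)$ onto $\s(\bar\Lambda)$. For a root $\alpha$ and an integer $a\geq0$ with $ea+d(\alpha)\geq1$, the group $x_\alpha(\pi^a\Lambda)$ lies in $J(\Lambda)$, and
\begin{equation}\label{eq:roots}
\iota\bigl(x_\alpha(\pi^a\Lambda)\bigr)=\begin{cases}\g_\alpha(\bar\Lambda),&ea+d(\alpha)=1;\\ 0,&ea+d(\alpha)\geq2.\end{cases}
\end{equation}
For every root $\alpha$ occurring in $\s$, the first case arises for exactly one $a$.

For $\lambda\in\s^*(\bar F)$ define a character of $J(\A)$, trivial on $J(F)$, by
\[
\chi_\lambda(j)=\psi(\lambda(\iota(j))).
\]
We use the same formula for $\lambda\in\s^*(\bar\A)$. For $b\in I(\A)$ we then have
\begin{equation}\label{eq:conj}
\chi_\lambda(bjb^{-1})=\chi_{\bar\iota(b)^{-1}\lambda}(j).
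\end{equation}

For a cocharacter $\nu$ of $T$, let $\s_{\nu>0}$ be the sum of the positive weight spaces of $\nu$ in $\s$. We call $\lambda\in\s^*(\bar F)$ {\bf anisotropic} if there is no $\nu\neq0$ such that an $H(\bar F)$-conjugate of $\lambda$ vanishes on $\s_{\nu>0}$.

\section{Description of the contributing double cosets}\label{sec:cosets}

In this section we carry out Step (B). We begin with Mackey's formula for Poincar\'e series.

\begin{lemma}\label{lem:mackey}
Let $X,X'$ be unipotent, with characters $\chi,\chi'$ trivial on the rational points, and let $\phi\in\ind_X^G\chi$. Then $(\mathcal P\phi)_{X',\chi'}(g)$ is a sum of terms indexed by $\gamma\in X(F)\backslash G(F)/X'(F)$, with the following properties.
\begin{enumerate}
\item The term of $\gamma$ is zero unless $\chi(x)=\chi'(\gamma^{-1}x\gamma)$ on $X(\A)\cap\gamma X'(\A)\gamma^{-1}$.
\item If this equality holds, $X=X'$ and $\gamma$ normalizes $X$, then the term is $\phi(\gamma g)$.
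\end{enumerate}
\end{lemma}
\begin{proof}
Put $D=X'(\A)\cap\gamma^{-1}X(\A)\gamma$ and $D_F=D\cap G(F)$. By unfolding, the term of $\gamma$ is the absolutely convergent integral
\[
\int_{D_F\backslash X'(\A)}\phi(\gamma xg)\chi'(x)^{-1}\,dx.
\]
This gives (2). Under left translation by $y\in D$ the integrand is multiplied by $\chi(\gamma y\gamma^{-1})\chi'(y)^{-1}$. The groups $D$ and $X'(\A)$ are nilpotent, hence unimodular, so we may integrate first over $D_F\backslash D$. This gives (1).
\end{proof}

\begin{lemma}\label{lem:cosets}
Let $\lambda\in\s^*(\bar F)$ be anisotropic and let $\gamma\in G(F)$.
\begin{enumerate}
\item If $U$ is the unipotent radical of a proper standard parabolic subgroup, then $\chi_\lambda$ is non-trivial on $J(\A)\cap\gamma U(\A)\gamma^{-1}$.
\item If $\gamma\notin I(F)$, then there is $j\in J(\A)$ with $\chi_\lambda(j)\neq1$ and $\gamma^{-1}j\gamma\in\ker\iota$.
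\end{enumerate}
\end{lemma}
\begin{proof}
The group $I(F)$ contains $B(F)$ and the kernel of $G(F)\to G(\bar F)$. So the Bruhat decomposition over $\bar F$ gives $\gamma=bwb'$, with $b\in I(F)$, $b'\in B(F)$ and $w$ a representative of a Weyl group element. The element $b'$ normalizes $U$ and $\ker\iota$. By \eqref{eq:conj}, conjugation by $b$ replaces $\lambda$ by another anisotropic element. We may therefore assume that $\gamma=w$.

For (1), there is $\nu\neq0$ such that the roots of $wUw^{-1}$ are those with $\langle\alpha,\nu\rangle>0$. Choose a root $\alpha$ in $\s_{\nu>0}$ with $\lambda|_{\g_\alpha}\neq0$, and let $ea+d(\alpha)=1$. By \eqref{eq:roots}, $\chi_\lambda$ is non-trivial on $x_\alpha(\pi^a\A)$.

For (2), the cocharacter $\nu=w\mu-\mu$ is non-zero because $w\notin P$. Choose $\alpha$ and $a$ as before. Then $w^{-1}x_\alpha(\pi^a\A)w=x_{w^{-1}\alpha}(\pi^a\A)$, and
\[
ea+d(w^{-1}\alpha)=1+\langle\alpha,\nu\rangle\geq2.
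\]
By \eqref{eq:roots}, this subgroup lies in $\ker\iota$.
\end{proof}

The two lemmas and \eqref{eq:conj} give the following result.

\begin{proposition}\label{prop:coefficients}
Let $\lambda\in\s^*(\bar F)$ be anisotropic and let $\phi\in\ind_J^G\chi_\lambda$. Then $\mathcal P\phi$ is cuspidal. For every $\lambda'\in\s^*(\bar F)$,
\[
(\mathcal P\phi)_{J,\chi_{\lambda'}}(g)=\sum_{\substack{\gamma\in J(F)\backslash I(F)\\ \bar\iota(\gamma)^{-1}\lambda=\lambda'}}\phi(\gamma g).
\]
\end{proposition}

\section{Proof of Theorems \ref{thm:cusp} and \ref{thm:fin}}\label{sec:negative}

Throughout this section the genus is positive, so $\psi$ is trivial on $\bar F+\bar\cO$.

\subsection{An infinite family of unramified functions}

\begin{proposition}\label{prop:infinite}
Suppose that $\lambda\in\s^*(\kk)$ is anisotropic as an element of $\s^*(\bar F)$. Then
\[
\sum_{h\in H(\bar F)}\mathcal P\bigl(\ind_J^G\chi_{h^{-1}\lambda}\bigr)^{G(\cO)}
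\]
is an infinite dimensional subspace of $\cS_\cusp^{G(\cO)}$.
\end{proposition}
\begin{proof}
Cuspidality follows from Proposition~\ref{prop:coefficients}. Define a function $\Theta$ on $\cH(\A)$, supported on $\s(\bar\A)\cH(\cO)$, by
\[
\Theta(s\kappa)=\psi(\lambda(s))\qquad(s\in\s(\bar\A),\ \kappa\in\cH(\cO)).
\]
It is well defined because $\lambda(\s(\bar\cO))\subset\bar\cO$. An element of $\cH(F)$ in the support of $\Theta$ has image in $H(\bar F)\cap H(\bar\cO)=H(\kk)$, so it lies in $\s(\bar F)\cH(R)$. Therefore
\begin{equation}\label{eq:positive}
\Theta(\cH(F))\subset\{0,1\}.
\end{equation}

Let $h\in\cH(F)$; it acts on $\s^*$ through its image in $H(\bar F)$. By the Iwasawa decomposition $H(\bar\A)=Q(\bar\A)H(\bar\cO)$, there is $b_h\in I(\A)$ with $h\,\iota(b_h)\in\cH(\cO)$. Define $\phi_h$, supported on the single double coset $J(\A)b_hG(\cO)$, by
\[
\phi_h(b\kappa)=\Theta(h\,\iota(b))\qquad(b\in J(\A)b_hI(\cO),\ \kappa\in G(\cO)).
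\]
This is well defined because $I(\A)\cap G(\cO)=I(\cO)$ and $\iota(I(\cO))\subset\cH(\cO)$. The function $\phi_h$ is a $G(\cO)$-invariant element of $\ind_J^G\chi_{h^{-1}\lambda}$.

Consider the linear forms $\beta_h(f)=f_{J,\chi_{h^{-1}\lambda}}(b_h)$. By Proposition~\ref{prop:coefficients}, $\beta_h(\mathcal P\phi_h)$ is a sum of terms $\phi_h(\gamma b_h)$ with $\gamma\in I(F)$. Each term is either $0$ or $\Theta(h\,\iota(\gamma)h^{-1})$, and the term of $\gamma=1$ equals $1$. So \eqref{eq:positive} gives $\beta_h(\mathcal P\phi_h)\geq1$.

Next put $\delta(b)=|\det(\bar\iota(b)\,;\g_{-e})|$ for $b\in I(\A)$. This homomorphism is trivial on $J(\A)$ and $I(\cO)$, and it is trivial on $I(F)$ by the product formula. Hence Proposition~\ref{prop:coefficients} gives $\beta_{h'}(\mathcal P\phi_h)=0$ whenever $\delta(b_h)\neq\delta(b_{h'})$. Thus functions $\mathcal P\phi_h$ with distinct values $\delta(b_h)$ are linearly independent.

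It remains to see that $\delta(b_h)$ takes infinitely many values. Let $h$ lift $x_{\tilde\alpha}(z)$, with $z\in\bar F$. Perform the Iwasawa decomposition in the rank one subgroup attached to $\tilde\alpha$. It shows that we can take $\bar\iota(b_h)\in x_{-\tilde\alpha}(\bar\A)\tilde\alpha^\vee(a)$, where $a$ is an idele with $|a_v|_v=\max(1,|z|_v)$. Then $\delta(b_h)=|a|^{-c}$ with
\[
c=\sum_{d(\alpha)=e}\langle\alpha,\tilde\alpha^\vee\rangle.
\]
Since $\tilde\alpha^\vee$ is dominant, $c\geq2$. Finally, $|a|$ tends to infinity with the degree of the polar divisor of $z$.
\end{proof}

\subsection{A criterion for admissibility}
From now on in this section, assume that $p\nmid e$ and that the Killing form of $\g_\kk$ is non-degenerate. For $\PGL_2$ this holds for every odd $p$. The form identifies $\s^*$ with $\bigoplus_{i\equiv-1\ (\mathrm{mod}\ e)}\g_i$.

\begin{proposition}\label{prop:admissible}
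Let $\lambda\in\s^*(\kk)$ be regular semisimple in $\g$, and let the torus $Z$ be its connected centralizer in $H$. Assume that $Z$ is anisotropic over $\kk$; it may be trivial.
\begin{enumerate}
\item The element $\lambda\in\s^*(\bar F)$ is anisotropic.
\item If $Z$ lies in a normal subgroup of $H$ contained in $Q$, then $\mathcal P(\ind_J^G\chi_{h^{-1}\lambda})$ is admissible for every $h\in H(\bar F)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $h\in H(\bar F)$, and put $\lambda'=h^{-1}\lambda$ and $Z'=h^{-1}Zh$. Since $\kk$ is algebraically closed in $\bar F$, the torus $Z'$ is anisotropic over $\bar F$.

For (1), suppose that $\lambda'$ vanishes on $\s_{\nu>0}$ with $\nu\neq0$. Then $\lambda'$ lies in the Lie algebra of the parabolic subgroup $P_\nu\subset G$ defined by $\nu$. So its connected centralizer $T'$ in $G$ is a maximal torus of $P_\nu$. The determinant on the nilradical is a character of $P_\nu$ that is defined over $\bar F$ and non-trivial on $T'$. Let $\vartheta=\mu(\zeta)$, where $\zeta$ is a primitive $e$-th root of unity. This element lies in $P_\nu$ and normalizes $T'$, so it fixes our character of $T'$. The character is therefore non-trivial on $(T'^{\vartheta})^\circ=Z'$, a contradiction.

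For (2), we first note that the orbit $H\lambda'$ is closed, by the argument of Vinberg~\cite{Vin}. Indeed, $G\lambda'\cap\s^*$ is closed, and its tangent space at any point $\eta$ lies in $[\g,\eta]\cap\s^*=[\h,\eta]$. So all its $H$-orbits are open in it, hence closed. Thus the map $Z'\backslash H\to\s^*$, $y\mapsto y^{-1}\lambda'$, is finite.

On adelic points, a finite morphism is proper, and a smooth surjective morphism with geometrically connected fibres is open \cite[\S4]{Con}. By the second fact, the $H(\bar\A)$-orbits in $(Z'\backslash H)(\bar\A)$ are open and closed, and their compact subsets lift to compact subsets of $H(\bar\A)$. Also $Z'(\bar F)\backslash Z'(\bar\A)$ is compact, as $Z'$ is anisotropic. It follows that for compact $\Omega\subset\s^*(\bar\A)$ the set
\[
Y_\Omega=\{y\in H(\bar\A)\mid y^{-1}\lambda'\in\Omega\}
\]
is compact modulo $Z'(\bar F)$. By hypothesis $Z'\subset Q$. Hence $Y_\Omega\cap Q(\bar\A)$ is also compact modulo $Z'(\bar F)$.

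Let $L$ be an open normal subgroup of $G(\cO)$, and let $\Omega$ be the annihilator of the open subgroup $\iota(J(\A)\cap L)$ of $\s(\bar\A)$. Then $\Omega$ is compact. We have $G(\A)=I(\A)G(\cO)$. If $\phi\in(\ind_J^G\chi_{\lambda'})^L$ and $\phi(b\kappa)\neq0$, then $\chi_{\lambda'}$ is trivial on $b(J(\A)\cap L)b^{-1}$. By \eqref{eq:conj}, this says that $\bar\iota(b)\in Y_\Omega$. Since $[J]$ is compact, such $b$ lie in a fixed compact set modulo $I(F)$. So all the functions $\mathcal P\phi$ are supported in one compact subset of $[G]$, which meets finitely many $L$-orbits. This proves (2).
\end{proof}

\subsection{Choice of $\mu$ and $\lambda$}

\begin{proof}[Proof of Theorem~\ref{thm:fin}]
By Propositions~\ref{prop:infinite} and~\ref{prop:admissible}, it suffices to find $\mu$ with $e\geq2$, and $\lambda$ satisfying the hypotheses of Proposition~\ref{prop:admissible}(2).

Suppose first that $G$ is not of type $D_n$ with $n$ odd. Choose $\mu$ so that $e$ and $\h$ are as follows.
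\[
\begin{array}{c|ccccccc}
G&B_n&D_{2n}&E_6&E_7&E_8&F_4&G_2\\ \hline
e&2&2&3&2&2&2&2\\
\h&\mathfrak{so}_n\oplus\mathfrak{so}_{n+1}&\mathfrak{so}_{2n}^{\oplus2}&\mathfrak{sl}_3^{\oplus3}&\mathfrak{sl}_8&\mathfrak{so}_{16}&\mathfrak{sl}_2\oplus\mathfrak{sp}_6&\mathfrak{sl}_2^{\oplus2}
\end{array}
\]
Over $\mathbb C$ these $\mathbb Z/e$-gradings are stable: $\s^*$ contains a regular semisimple element of $\g$ whose centralizer in $\h$ is zero \cite{RLYG}. For $e=2$ they are the gradings given by the Chevalley involution. The condition on the element is Zariski open, so it is satisfied by an integral element, and hence by its reduction $\lambda$ modulo any large $p$. For this $\lambda$ the torus $Z$ is trivial.

Now let $G$ be of type $D_n$ with $n\geq5$ odd. Take $\mu$ so that $P$ is the stabilizer of an isotropic subspace of dimension $(n-1)/2\geq2$. Then $e=2$, and the natural module is an orthogonal sum $W_1\oplus W_2$ with $\dim W_1=n-1$ and $\dim W_2=n+1$. The group $H$ is the image of $\SO(W_1)\times\SO(W_2)$, the group $Q$ contains the image of $\SO(W_2)$, and $\s^*\cong\mathrm{Hom}(W_1,W_2)$.

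Choose an anisotropic plane $W_3\subset W_2$ over $\kk$. Choose an isomorphism $\lambda\colon W_1\to W_3^\perp\subset W_2$ such that $\lambda^*\lambda$ has distinct eigenvalues. This asks for the non-vanishing of a non-zero polynomial of bounded degree, so it is possible for large $p$. As an element of $\mathfrak{so}_{2n}$, $\lambda$ has $2n-2$ distinct non-zero eigenvalues and kernel $W_3$. So it is regular semisimple. The centralizer of $\lambda^*\lambda$ in $\SO(W_1)$ is finite, so $Z$ is the image of $\SO(W_3)$. This torus is anisotropic and lies in the image of $\SO(W_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
By Theorem~\ref{thm:fin}, we may assume that $G$ has type $A$ or $C$. Take $\mu$ minuscule, so that $e=1$. Let $Z\subset G_\kk$ be a maximal torus of Coxeter type, which is anisotropic. Each root vanishes on a proper $\kk$-subspace of its Lie algebra. Hence this Lie algebra contains a regular element $\lambda$ once $p$ exceeds the number of roots. For $\PGL_2$ and any odd $p$, take $\lambda=\smat{0}{1}{\varepsilon}{0}$ with $\varepsilon\in\kk$ a non-square. Now apply Propositions~\ref{prop:admissible}(1) and~\ref{prop:infinite}.
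\end{proof}

\section{Proof of Theorem \ref{thm:pgl2}}\label{sec:positive}

In this section $G=\PGL_2$. Put $u(y)=\smat{1}{y}{0}{1}$ and $U=U^0$. Let $I$ and $I'$ be the preimages in $G(\Lambda)$ of $B(\bar\Lambda)$ and $U(\bar\Lambda)$. Define
\[
\hgt(g)=|\det\bar g|\,/\,\|(0,1)\bar g\|^2\qquad(g\in G(\A)).
\]
This function is left invariant under $I'(\A)$ and right invariant under $G(\cO)$, and $\hgt(b)=|a|$ if $\bar b=\smat{a}{*}{0}{1}$. Reduction theory on $\bar C$ gives two facts. The height is bounded on the preimage of any compact subset of $[G]$. For any $c$, the image of $\{\hgt>c\}$ in $[G]$ has compact complement.

\subsection{Constant terms}

\begin{lemma}\label{lem:hecke-cusp}
Every Hecke-finite function is cuspidal.
\end{lemma}
\begin{proof}
Let $f\in V^L$ with $\dim V^L<\infty$. The height is bounded on the supports of all elements of $V^L$, and hence on the supports of their constant terms. Suppose that $f_U\neq0$, and choose $g_0$ of maximal height with $f_U(g_0)\neq0$. Choose $v$ such that $L=L^v\times G(\cO_v)$ and $g_{0,v}\in G(\cO_v)$. We may assume that $g_{0,v}=1$.

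For $n\geq1$ put $t=\smat{t_v^{-n}}{0}{0}{1}$ and $f_n(g)=\int_{G(\cO_v)}f(g\kappa t^{-1})\,d\kappa$. Then $f_n\in V^L$ and
\[
(f_n)_U(tg_0)=\int_{G(\cO_v)}f_U(t\kappa t^{-1}g_0)\,d\kappa.
\]
If the lower right entry of $\kappa$ is a unit of $\cO_v$, then $t\kappa t^{-1}\in U(F_v)G(\cO_v)$, and the integrand is $f_U(g_0)$. Otherwise $\hgt(t\kappa t^{-1}g_0)>\hgt(g_0)$, and the integrand is zero. So $(f_n)_U(tg_0)\neq0$ for all $n$, although $\hgt(tg_0)\to\infty$. This is a contradiction.
\end{proof}

For $\ell\geq2$ and $0\leq i\leq\ell-1$, put $B^i=\left\{\smat{1+\pi^{\ell-1}x}{\pi^iy}{0}{1}\right\}$. The next lemma is a standard exchange of roots.

\begin{lemma}\label{lem:exchange}
If $f$ is cuspidal, then $f_{U^i}=f_{B^i}$ for $0\leq i\leq\ell-1$.
\end{lemma}
\begin{proof}
For $\tau,\sigma\in\bar F$, let $\chi_{\tau,\sigma}$ be the character $\psi(\tau\bar x+\sigma\bar y)$ of $B^i(\A)$. Since $f_{U^i}=\sum_\tau f_{B^i,\chi_{\tau,0}}$, we must show that the terms with $\tau\neq0$ vanish identically. For $i=0$ this follows from cuspidality.

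Assume it for $i-1$. For $z\in F$, the rational element $\smat{1}{0}{\pi^{\ell-i}z}{1}$ normalizes $B^{i-1}$ and acts by $(\bar x,\bar y)\mapsto(\bar x-2\bar y\bar z,\bar y)$. Hence $f_{B^{i-1},\chi_{\tau,\sigma}}=0$ for all $\sigma\in\bar F$. Summing over $\sigma$ gives $f_{B^i,\chi_{\tau,0}}=0$.
\end{proof}

\begin{proposition}\label{prop:bounded}
The representation $\cS_\ell^\circ$ is admissible.
\end{proposition}
\begin{proof}
For $\ell=1$ this is Harder's theorem, so let $\ell\geq2$. Let $L$ be open and normal in $G(\cO)$, and let $\mathfrak a\subset\cO$ be an open ideal with $u(\mathfrak a)\subset L$. By Riemann--Roch, there is $c$ such that $\bar F+a\bar{\mathfrak a}=\bar\A$ for every idele $a$ with $|a|>c$. It suffices to show that every $f\in(\cS_\ell^\circ)^L$ vanishes where $\hgt>c$.

Write such a point as $g=b\kappa$, with $b\in I(\A)$, $\kappa\in G(\cO)$, $\bar b=\smat{a}{*}{0}{1}$ and $|a|>c$. We have $b\,u(\pi^{\ell-1}y)b^{-1}=u(\pi^{\ell-1}a\bar y)$. So the function $\bar y\mapsto f(u(\pi^{\ell-1}y)g)$ is invariant under $\bar F+a\bar{\mathfrak a}$, and hence constant. Since $f$ is cuspidal, Lemma~\ref{lem:exchange} gives
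\[
f(g)=f_{U^{\ell-1}}(g)=f_{B^{\ell-1}}(g).
\]
Next, $b\,u(\pi^{\ell-2}y)b^{-1}$ lies in $B^{\ell-2}(\A)$, and its image in $B^{\ell-2}(\A)/B^{\ell-1}(\A)\cong\bar\A$ is $a\bar y$. The same argument therefore gives $f_{B^{\ell-1}}(g)=f_{B^{\ell-2}}(g)$. This is zero because $f_{U^{\ell-2}}=0$.
\end{proof}

\subsection{The split non-semisimple part}
We need the following form of Clifford theory.

\begin{lemma}\label{lem:clifford}
Let $\Gamma$ be a totally disconnected locally compact group, and let $N$ be a closed abelian normal subgroup that is the union of its compact open subgroups. Let $\chi$ be a smooth character of $N$ with stabilizer $S$. Let $V$ be a smooth representation of $\Gamma$, and let $r\colon V\to V'$ be a surjective $S$-map, where $N$ acts on $V'$ by $\chi$. Then $r(V^L)=V'^{\,L\cap S}$ for every compact open $L\subset\Gamma$.
\end{lemma}
\begin{proof}
Let $w\in V$ be such that $r(w)$ is fixed by $L\cap S$, and let $L_1\subset L$ be an open subgroup fixing $w$. For a compact open subgroup $N_1\subset N$, the set
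\[
X(N_1)=\{l\in L\mid\chi(lnl^{-1})=\chi(n)\text{ for all }n\in N_1\}
\]
is a compact open neighbourhood of $1$. These sets decrease to $L\cap S$. So $X(N_1)\subset(L\cap S)L_1$ for some $N_1$. For this $N_1$,
\[
r\Bigl(\int_L\int_{N_1}\chi(n)^{-1}\,ln\,w\;dn\,dl\Bigr)=\mathrm{vol}(N_1)\int_{X(N_1)}r(lw)\,dl,
\]
which is a positive multiple of $r(w)$.
\end{proof}

For $\ell\geq2$, let $N$ be the kernel of reduction modulo $\pi^{\ell-1}$.

\begin{proposition}\label{prop:sns}
Let $\ell\geq2$, and let $f$ be Hecke-finite with $f_N=0$. Then $f\in\cS_\ell^\circ$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:hecke-cusp} and~\ref{lem:exchange}, we may assume that $\ell\geq3$, and we must show that $f_{B^{\ell-2}}=0$. Suppose not. After translating $f$, we may assume that $f_{B^{\ell-2}}(1)\neq0$. Let $V$ be the representation generated by $f$, and let $L$ be a compact open subgroup fixing $f$ with $\dim V^L<\infty$. We will show that the height is unbounded on the supports of the elements of $V^L$, which is a contradiction.

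\smallskip
\noindent{\bf Step 1: a regular character.}
Put $m=\ell-1\geq2$, $m_1=\lfloor m/2\rfloor$ and $m_2=\lceil m/2\rceil$. In this proof $\iota$ denotes the homomorphism
\[
\iota\colon I(\Lambda)\to G(\Lambda/\pi^m),\qquad\smat{a}{b}{\pi c}{d}\mapsto\smat{a}{\pi b}{c}{d}.
\]
Its kernel is $B^{\ell-2}$, and its image consists of the elements that are lower triangular modulo $\pi$. Let $\K^i$ be the $i$-th congruence subgroup of $G(\Lambda/\pi^m)$. The restriction of $f_{B^{\ell-2}}$ to $I(\A)$ factors through $\iota$, and we expand it along the compact abelian group $[\K^{m_2}]$.

Extend $\psi$ from $\pi^{m-1}\A/\pi^m\A\cong\bar\A$ to a character $\Psi$ of $\A/(F+\pi^m\A)$. By induction along the $\pi$-adic filtration, every character of $[\K^{m_2}]$ has the form
\[
\psi_A(1+X)=\Psi(\mathrm{tr}\,AX),\qquad A\in\mathfrak{sl}_2(F/\pi^m).
\]
Choose $A$ whose Fourier coefficient is non-zero at $1$, and put $\xi=\bar A$. The character $\psi_A\circ\iota$ sends $1+\pi^{\ell-1}X\in N(\A)$ to $\psi(\xi_{12}\bar X_{21})$. Since $f_N=0$, we have $\xi_{12}\neq0$.

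Thus the second basis vector is cyclic for $A$. The centralizer $Z_A$ of $A$ is therefore the abelian group of classes of invertible matrices $x+yA$, and the stabilizer of $\psi_A$ is $Z_A\K^{m_1}$. Following \cite[\S4.5]{GHS}, put
\[
D=(Z_A\cap\K^1)\K^{m_2},\qquad S=(Z_A\cap\K^1)\K^{m_1}.
\]
Expand further along the compact abelian group $[Z_A\cap\K^1]$. We obtain a character $\theta$ of $D(\A)$, trivial on $D(F)$ and extending $\psi_A$, such that $W_f(1)\neq0$. Here we write
\[
W_{f'}=f'_{\iota^{-1}(D),\,\theta\circ\iota}\qquad(f'\in V).
\]

The character $\theta$ is fixed by $Z_A(\A)$. It is also fixed by $S(\A)$. Indeed, for $z\in Z_A\cap\K^1$ and $k=1+\pi^{m_1}X$ we have $zkz^{-1}k^{-1}=1+\pi^{m_1}(zXz^{-1}-X)$, which lies in the kernel of $\psi_A$.

\smallskip
\noindent{\bf Step 2: invariant vectors.}
For a compact open subgroup $L'\subset G(\A)$, put $L'^\flat=\iota(L'\cap I(\A))\cap\K^1(\A)$. We claim that
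\begin{equation}\label{eq:claim}
\text{if $\theta$ is trivial on $D(\A)\cap L'^\flat$, then some $f'\in V^{L'}$ is non-zero at a point of $I'(\A)$.}
\end{equation}
Let $V'$ be the space of restrictions of the functions $W_{f'}$, $f'\in V$, to $I'(\A)$. They factor through $\iota$. Let $V''\neq0$ be the space of their restrictions to $S(\A)$. The group $D(\A)$ acts on $V''$ by $\theta$.

We first show that $L_1=S(\A)\cap L'^\flat$ fixes a non-zero vector of $V''$. For even $m$ this is clear, since $S=D$. For odd $m$ we have $S(\A)/D(\A)\cong\mathfrak{sl}_2(\bar\A)/\bar\A\xi$. Applying $\theta$ to commutators gives the pairing $\psi(\mathrm{tr}\,\xi[X,Y])$, which identifies this group with its Pontryagin dual. By hypothesis, $L_1$ acts on $V''$ through its image in this abelian group, so it has an eigenvector. Translating the eigenvector by $s\in S(\A)$ multiplies its character by the pairing with $s$. For a suitable $s$ the character becomes trivial.

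Now apply Lemma~\ref{lem:clifford} twice. Since $\xi_{12}\neq0$, the stabilizer of $\psi_A$ in $\iota(I'(\A))$ is $S(\A)$. So $V'$ has a non-zero vector fixed by $L'\cap I'(\A)$. The stabilizer in $G(\A)$ of the character $\psi(\xi_{12}\bar X_{21})$ of $N(\A)$ is $I'(\A)$. So this vector is the restriction of $W_{f'}$ for some $f'\in V^{L'}$. As $\iota^{-1}(D)\subset I'$, this proves \eqref{eq:claim}.

\smallskip
\noindent{\bf Step 3: infinitely many double cosets.}
Since $W_f(1)\neq0$, the character $\theta$ is trivial on $D(\A)\cap L^\flat$. There are infinitely many places $v$ at which $-\det\xi$ is a square, possibly zero. Choose one with $L=L^v\times G(\cO_v)$. The $v$-component of $L^\flat$ is then $\K^1(\cO_v)$, so $G(\cO_v/\pi^m)$ normalizes $L^\flat$.

The matrix $\xi$ is non-scalar and has an eigenline over $\bar F_v$. The group $G(\bar\cO_v)$ is transitive on lines. Hence there are $k\in G(\cO_v/\pi^m)$ for which $(\bar k^{-1}\xi\bar k)_{12}$ is non-zero and arbitrarily small.

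A trace zero matrix $A'$ with invertible upper right entry is conjugate to $\smat{0}{1}{-\det A'}{0}$ by a lower triangular matrix. So $k^{-1}Ak$ and $A$ are conjugate by a lower triangular matrix over $F_v/\pi^m$. That is,
\[
k=z\,\iota(b)\qquad\text{with } z\in Z_A(F_v),\ b\in I(F_v).
\]
Then $(bLb^{-1})^\flat=\iota(b)L^\flat\iota(b)^{-1}=z^{-1}L^\flat z$. Since $z$ fixes $\theta$, claim \eqref{eq:claim} applies to $L'=bLb^{-1}$. Hence some element of $V^L$ is non-zero at a point of $I'(\A)b$. Comparing upper right entries, we find that this point has height
\[
\hgt(b)=|\xi_{12}|_v\,/\,|(\bar k^{-1}\xi\bar k)_{12}|_v,
\]
which is arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pgl2}]
Proposition~\ref{prop:bounded}, applied to each $C_j$, shows that $\cS_1^\circ+\dots+\cS_\ell^\circ$ is admissible. So (3) implies (2), and clearly (2) implies (1).

We prove that (1) implies (3) by induction on $\ell$. The case $\ell=1$ is Lemma~\ref{lem:hecke-cusp}. For $\ell\geq2$, the map $f\mapsto f_N$ is an equivariant projection from $\cS$ onto $\cS(C_{\ell-1})$. Thus if $f$ is Hecke-finite, so are $f_N$ and $f-f_N$. By induction, $f_N\in\cS_1^\circ+\dots+\cS_{\ell-1}^\circ$. By Proposition~\ref{prop:sns}, $f-f_N\in\cS_\ell^\circ$.

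The last assertion now follows from the admissibility of $\cS_1^\circ+\dots+\cS_\ell^\circ$.
\end{proof}

The corollary in the introduction follows at once. We have $\cS_\ell^\circ=\cS_\cusp$ for $\ell\leq2$. For $\ell\geq3$, Theorems~\ref{thm:cusp} and~\ref{thm:pgl2} show that $\cS_\cusp^{G(\cO)}$ is infinite dimensional and $\cS_\fin^{G(\cO)}$ is not.

\section{Further discussion and questions}\label{sec:questions}

Table~\ref{tab} summarizes the results for positive genus and large $p$. The entries for $A_1$ with $\ell=2$ are due to \cite{BKP}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
type of $G$&cuspidal, $\ell=2$&cuspidal, $\ell\geq3$&finitary, $\ell\geq2$\\ \hline
$A_1$&finite&infinite&finite\\ \hline
$A_n$, $C_n$ $(n\geq2)$&not decided here&infinite&not decided here\\ \hline
all other types&infinite&infinite&infinite\\ \hline
\end{tabular}
\caption{Dimensions of the spaces of unramified functions}
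\label{tab}
\end{table}

The main remaining question is whether $\cS_\fin$ is admissible for $\PGL_n$ with $n\geq3$. In type $A$ every fundamental coweight is minuscule, so Proposition~\ref{prop:admissible}(2) never applies. We have also not treated Theorems~\ref{thm:cusp} and~\ref{thm:fin} in genus zero, or for small $p$ outside $\PGL_2$.

\end{document}
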